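\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,slashed}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\sP}{\slashed{P}}
\newcommand{\sw}{\slashed{w}}
\newcommand{\sF}{\slashed{f}}
\newcommand{\M}{{\cal M}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{Anomalous Chromomagnetic Moments of Light Quarks\\
and Jet Production at One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jet limits on the anomalous chromomagnetic moment $\kappa'$ of a light
quark rest on lowest order cross sections. We derive in closed form the
one-loop QCD corrections to all four-parton tree amplitudes linear in
$\kappa'$, with full color dependence and rational terms. These are the
complete virtual corrections to the helicity flip jet cross section of
order $\kappa'^2$. Their high energy limits agree with the known quark
and gluon impact factors. For quarks of different flavors near the
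kinematic limit we obtain the correction to the ratio of this cross
section to QCD. At $90^\circ$ and $\alpha_s=0.1$ it lies between
$-0.6\%$ and $-1.6\%$. The absorptive parts give a quark polarization
which is sensitive to the sign of $\kappa'$.
\end{abstract}
\maketitle

\section{Introduction}

An anomalous chromomagnetic moment changes the quark-gluon vertex to
$\gamma^\mu+i\kappa'\sigma^{\mu\nu}q_\nu$, and its effect on jets grows
with transverse energy. Silverman~\cite{silverman} gave the lowest order
cross sections for massless quarks and compared them with Tevatron data.
Haisch and Koole~\cite{hk} later bounded the bottom and charm moments
with LHC dijets. Both analyses had to assume that QCD corrections
multiply the moment contribution and the background by the same factor.

The corrections are known for massive top quark pairs~\cite{top}. For
light quarks, tree amplitudes with any number of gluons are
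available~\cite{lp}, as are the QCD corrections for electroweak moments
in deep inelastic scattering~\cite{dy}. The local counterterms needed
for numerical loop calculations with dimension-six operators have
recently been collected~\cite{ventura}. To our knowledge the one-loop
jet amplitudes themselves have not been given.

We calculate them here. The results are
Eqs.~(\ref{mm})--(\ref{mptr}) for two quarks and two gluons and
Eq.~(\ref{qq}) for four quarks. The logarithms come from unitarity. The
main step is to show that the Dirac equation reduces all rational terms
to two- and three-point integrals, although the original graphs contain
boxes of rank four.

For massless quarks, an amplitude linear in $\kappa'$ flips the helicity
of one quark line, so it does not interfere with QCD in unpolarized
rates. We call its square the flip cross section. For two quarks of
different flavors this is the whole $\kappa'^2$ term of
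Ref.~\cite{silverman}. In the other channels that term also contains the
interference of QCD with two moment insertions. At one loop such
helicity conserving terms occur in all channels, and in general they
need dimension-six counterterms~\cite{jms}, so that $\kappa'$ alone no
longer fixes them. We do not calculate them or the $\kappa'^4$ terms.
Our improvement is in the order of the calculation, and we make no new
fit to data.

\section{Anomalous Chromomagnetic Moment Amplitudes at One Loop}

Let $P_\mu=i\partial_\mu+gA^b_\mu T^b/\sqrt2$, with
$\tr\,T^bT^c=\delta^{bc}$, and $f_{\mu\nu}=[P_\mu,P_\nu]$. The quark
Lagrangian is
\begin{equation}
{\cal L}=\bar\psi(\sP+\kappa'\sF)\psi,\qquad
\sF=\tfrac12\gamma^\mu\gamma^\nu f_{\mu\nu}=\sP^2-P^2 .
\label{lag}
\end{equation}
A chromoelectric moment makes $\kappa'$ complex in the amplitudes below.
There are $N$ colors and $n_f$ massless flavors.

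Momenta flow into the graphs, while particles and helicities are labeled
as outgoing. The line carrying the moment has quark $1^-$ and antiquark
$4^-$, and parity gives the opposite helicities. We set $s=s_{14}$,
$t=s_{12}$ and $u=s_{13}$. We work in $4-2\epsilon$ dimensions with the
four-dimensional helicity scheme (dimensional reduction). The
unrenormalized amplitude is $\M_0+a\M_1$, where $a=\alpha_s/4\pi$ absorbs
the usual factor
$(4\pi)^\epsilon\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$.
With $+i0$ added to each invariant, define
\begin{equation}
S_y=\frac1{\epsilon^2}\Big(\frac{\mu^2}{-y}\Big)^{\epsilon},\qquad
B_y=\frac1\epsilon+2+\ln\frac{\mu^2}{-y},\qquad
W_{yz}=\ln^2\frac{-y}{-z}+\pi^2 .
\end{equation}

We use two general results. First, $\M_1$ is a combination of $S$, $B$
and $W$ fixed by its four-dimensional cuts, plus a rational remainder.
An $m$-point integral gives no remainder if its numerator has at most
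$m-2$ loop momenta, or at most one for $m=2$~\cite{bddk}. We call such
integrals low rank. Second, the universal infrared poles~\cite{kst} and
the anomalous dimension of the moment~\cite{svz} require
\begin{equation}
\M_1=\Big[\sum_{i<j}2\,{\bf T}_i\!\cdot\!{\bf T}_j\,S_{s_{ij}}
+\frac1\epsilon\Big(\beta_0+U-\frac32n_qC_F-\frac12n_g\beta_0\Big)\Big]\M_0
+O(\epsilon^0).
\label{poles}
\end{equation}
Here ${\bf T}_i$ are the color charges, $n_q$ and $n_g$ count quark and
gluon legs, $C_F=(N^2-1)/2N$, $\beta_0=(11N-2n_f)/3$, and $U=2N-5C_F$.

For the $t$ channel cut we rotate spinors as in Ref.~\cite{rot}. Put the
QCD tree on the pair $(i,j)=(1,2)$ or $(4,3)$. The tree containing the
moment is then evaluated at
\begin{equation}
\lambda_i'=\lambda_i\cos\theta-\lambda_je^{i\phi}\sin\theta,\qquad
\lambda_j'=\lambda_j\cos\theta+\lambda_ie^{-i\phi}\sin\theta .
\end{equation}
With $x=\sin^2\theta$ and $n=2|h_i-h_j|$, the color ordered QCD tree is
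proportional to $\cos^n\theta/x$. It is $\cos^n\theta/(1-x)$ if the two
partons change places in the ordering. Let $F_{ij}(x)$ be $\cos^n\theta$
times the $\phi$ average of the rotated tree, divided by the unrotated
tree. The two cases give
\begin{equation}
I[F]=\int_0^1dx\,\frac{F-1}{x},\qquad J[F]=\int_0^1dx\,\frac{F}{1-x}.
\end{equation}
The subtracted $1/x$ is the cut of a term $-S_t$, which accompanies each
$I$. In this normalization the cut of $B_t$ is $1$ and that of $W_{yt}$
is $2l_y$, where $l_y=\ln(-y/t)$. A total $b+c\,l_y$ therefore gives
$bB_t+\frac12cW_{yt}$ times the tree.

\subsection{Gluon Processes}

For gluons 2 and 3 we write
\begin{align}
\M_0&=\kappa'g^2\,[T^2T^3A+T^3T^2A'],\\
\M_1&=\kappa'g^2\,[T^2T^3A\,V(t,u)+T^3T^2A'\,V(u,t)
+\tr(T^2T^3)\,A\,V_{\tr}].
\end{align}
The nonzero trees are~\cite{lp}
\begin{equation}
2^-3^-:\ \ A=A'=\frac{\an{23}^2\an{41}}{s},\qquad
2^-3^+:\ \ A=\frac ut A'=\frac{\an{12}\an{24}^2}{\an{23}\an{34}},
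\end{equation}
and $2^+3^-$ follows by relabeling. The ordering $(1,2,4,3)$ has the tree
$\tilde A=-A-A'\equiv\rho A$, so that $\rho=-2$ or $s/u$, respectively.

Each $\phi$ average is a contour integral. For example, for $2^-3^+$ and
the pair $(1,2)$ the rotation multiplies $A$ by
$\cos\theta\,(1+r\zeta)^2/(1+p\zeta)$. Here $\zeta=e^{-i\phi}\tan\theta$,
$r=\an{14}/\an{24}$ and $p=\an{13}/\an{23}$. Since $r/p=-s/u$ and
$|p|^2=u/s$, the fraction averages to $1$ for $x<-s/t$ and to
$1-t^2/u^2$ otherwise. With $\vartheta=\Theta(-s/t-x)$ and
$H=(1+xt/u)\,\Theta(-u/t-x)$, the full list is
\begin{equation}
\begin{array}{l|cc}
 & (1,2) & (4,3)\\ \hline
F\text{ and }\tilde F,\ 2^-3^- & 1-x & 1-x\\
F,\ 2^-3^+ & \ (1-x)[1-(1-\vartheta)t^2/u^2]\ & \vartheta\\
\tilde F,\ 2^-3^+ & -[u(1-x)+tH]/s & H
\end{array}
\end{equation}
where $F$ belongs to $A$ and $\tilde F$ to $\tilde A$.

The moment vertices have the color structures of QCD, so the
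decomposition of Ref.~\cite{bdk} applies. In a planar graph the loop lies
on one side of the quark line. Let the primitive amplitude $L$ have both
gluons on that side, $R$ neither, and $Y_j$ only gluon $j$. Apart from
closed quark loops, the coefficient of $T^2T^3$ is $NL-R/N$. The
coefficient of the trace is the sum of $Y_2$, $Y_3$, and both orderings
of $L$ and $R$. Relative to their own trees, the $t$ channel cuts are
\begin{equation}
\begin{array}{c|c|cc}
 & \text{cut} & \ 2^-3^-\ & 2^-3^+\\ \hline
L & I[F_{12}]+I[F_{43}] & -2 & s/u+(1+t^2/u^2)\,l_s\\
R & \rho J[\tilde F_{12}]+\rho J[\tilde F_{43}] & -4
  & 2s/u+s(s-t)\,l_s/u^2\\
Y_2 & I[\tilde F_{12}]+J[F_{43}]/\rho & -3/2 & -1+l_u\\
Y_3 & J[F_{12}]/\rho+I[\tilde F_{43}] & -3/2 & -2+l_u
\end{array}
\label{cuts}
\end{equation}
The $Y_j$ have only $t$ and $u$ cuts and are symmetric in them. The other
primitives have no $u$ cut, and Eq.~(\ref{poles}) supplies their terms in
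$S_s$ and $B_s$. Only the rational remainder is left.

To find it we use the background field Feynman gauge~\cite{bfm}. The
external gluons form a solution of the Yang--Mills equation, and
$\sP\psi=0$. Let $D=1/P^2$. The quark and the quantum gluon $w$ have the
propagators
\begin{equation}
K=\sP^{-1}=(D-D\sF D+\dots)\sP,\qquad
G_{\mu\nu}=g_{\mu\nu}D-2Df_{\mu\nu}D+\dots,
\label{props}
\end{equation}
and a contraction is $\an{ww}=\frac a2\int G\,d^d\ell/(i\pi^{d/2})$.
Expand Eq.~(\ref{lag}) to second order in $w$ and use the Dirac equation.
The loops on the open quark line give $-\kappa'\an{\bar\psi{\cal T}\psi}$,
with
\begin{equation}
{\cal T}=w^2+\sw^2-\sw K\{P,w\}-\{P,w\}K\sw-\sw K\sF K\sw
-\sw K\sw K\sF-\sF K\sw K\sw .
\label{T}
\end{equation}
Let $\varphi$ be an adjoint scalar with propagator $D$. Omitting the
factor $a/2$, define the tadpoles $Z_A=\an{\varphi(x)\varphi(x)}$ and
$Z_F=T^bD(x,x)T^b$.

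In the third term write $\{P,w\}=2w\cdot P+[P^\mu,w_\mu]$. For an on-shell
background $P^\mu G_{\mu\nu}=DP_\nu$, so the commutator gives exactly
$[\sP,\varphi]K\varphi\to-Z_A$. The fourth term is the mirror image of the
third. In everything that remains, a graph containing one of the explicit
factors $f$ of Eq.~(\ref{props}) is low rank. It is at worst a box of rank
two or a triangle of rank one. We may therefore drop those factors.

The first two terms of Eq.~(\ref{T}) now give $8Z_A$. Acting on $\psi$,
the rest of the third term is
\begin{equation}
-2\gamma^\mu\varphi D\sP\varphi P_\mu
=-4\varphi DP^\mu\varphi P_\mu
\ \to\ -2Z_A+2Z_F+2\varphi D\varphi\sF .
\end{equation}
The first step uses $\sP\psi=0$. The second uses $P^2\psi=-\sF\psi$ and
$2P^\mu\varphi P_\mu=P^2\varphi+\varphi P^2-[P^\mu,[P_\mu,\varphi]]$, whose
last term cancels the $\varphi$ propagator. The term with $\sF$ is low
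rank.

The fifth term contains $\gamma^\rho\gamma^\alpha\sF\gamma^\beta\gamma_\rho$.
The part of $\gamma^\alpha\sF\gamma^\beta$ symmetric in $\alpha$ and $\beta$
is a combination of the $\sigma^{\mu\nu}$, and
$\gamma^\rho\sigma^{\mu\nu}\gamma_\rho=0$. This removes one power of the
loop momentum and leaves a low rank integral. The first five terms thus
reduce to $2Z_A+4Z_F$.

For a triangle with two lightlike legs, the coefficient of $g^{\mu\nu}$ in
the integral of $\ell^\mu\ell^\nu$ is $(B+1)/4$. Contractions with the leg
momenta are low rank. Hence the remainder is given by
\begin{equation}
\ell^\mu\ell^\nu\to\tfrac14g_\perp^{\mu\nu},
\label{tri}
\end{equation}
with $g_\perp$ transverse to both legs.

Take $\slashed{\varepsilon}_i^-=(|i\rangle[k|+|k]\langle i|)/[ik]$, which
absorbs the $1/\sqrt2$ in $P$, with the other gluon as reference momentum
$k$. Then $e\equiv\varepsilon_2\cdot\varepsilon_3$ vanishes for $2^-3^+$.
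For $2^-3^-$ it is $\an{23}^2/2s$, so that $e\,\bar\psi\psi=-A/2$.
Equation~(\ref{tri}) gives $D(x,x)=e\{T^2,T^3\}$ in any representation,
and therefore
\begin{equation}
Z_A=e\,[N\{T^2,T^3\}+2\tr(T^2T^3)],\qquad
Z_F=e\,[2\tr(T^2T^3)-\{T^2,T^3\}/N].
\end{equation}
The tadpoles add $N/2-1/N$ to $V^{--}$ and $3$ to $V^{--}_{\tr}$.

The last two terms of Eq.~(\ref{T}) contain the QCD vertex correction
$\sw K\sw\to-2\varphi D\sP\varphi$. An external gluon couples to the
internal quark with color factor $-1/N$. It couples to $\varphi$ with
factor $N$ and the opposite loop momentum. By Eq.~(\ref{tri}) the remainder
amounts to the change
\begin{equation}
\delta\slashed{\varepsilon}=\frac a2\Big(N+\frac1N\Big)
\slashed{\varepsilon}_\perp
\label{vertex}
\end{equation}
at a tree vertex, where $\varepsilon_\perp$ has the adjacent external quark
as its reference. For $2^-3^-$ the graph with this vertex on leg 1 is
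\begin{equation}
-\frac1t\langle1|\slashed{\varepsilon}_{2\perp}
(\slashed{p}_3+\slashed{p}_4)|3\rangle\an{34}
=\frac{\an{12}^2[14]\an{34}^2}{t^2}=A ,
\end{equation}
and its mirror image is also $A$. Together they add $N+1/N$ to $V^{--}$.
For $2^-3^+$ both vanish, since $\slashed{\varepsilon}^+_\perp$ annihilates
the adjacent quark spinor.

Finally, the gluons can couple to a closed loop joined to the moment by one
gluon. Terms with explicit $f$ are again low rank. The gluon, ghost and
quark loops then count as $2(N-n_f)$ complex fundamental scalars. For one
scalar the current $\{P_\mu,D\}(x,x)$ has a triangle and a bubble term,
whose $T^2T^3$ coefficient is
\begin{equation}
\tfrac13e\,(p_2-p_3)_\mu\big[(B_s+\tfrac53)-(B_s+\tfrac23)\big].
\label{current}
\end{equation}
It enters the equation for the field with the factor $-a/2$ per scalar. The
tree field $e(p_3-p_2)/s$ is therefore multiplied by $1+a(N-n_f)/3$. That
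field contributes $A(t-u)/2s$ to the $2^-3^-$ tree, and nothing for
$2^-3^+$.

Collecting the cuts and the remainders, for like helicities we obtain
\begin{align}
V^{--}&=-N(2S_t+S_s+2B_t)+\frac{S_s+4B_t}{N}+\frac{3N}2
+(N-n_f)\frac{t-u}{6s},\label{mm}\\
V^{--}_{\tr}&=2(S_t+S_u-2S_s)+3 .\label{mmtr}
\end{align}
For opposite helicities there is no rational remainder, and
\begin{align}
V^{-+}&=N\Big[-2S_t-S_s+\frac{t^2+u^2}{2u^2}W_{st}\Big]
+\frac1N\Big[S_s-\frac{s(s-t)}{2u^2}W_{st}\Big]\nonumber\\
&\quad+\Big(N-\frac2N\Big)\frac{(t-u)B_s+sB_t}{u},\label{mp}\\
uV^{-+}_{\tr}&=2(sS_s+tS_t+uS_u)+\Big(u-\frac{3st}{2u}\Big)W_{st}
+\Big(t-\frac{3su}{2t}\Big)W_{su}+sW_{tu}.\label{mptr}
\end{align}
For $q\bar q\to gg$ and $gg\to q\bar q$ we set $s=\hat s$. For quark-gluon
and antiquark-gluon scattering we set $(s,t,u)=(\hat t,\hat s,\hat u)$.

\subsection{Quark Processes}

Let $2^-$ and $3^+$ be a quark and antiquark of another flavor $Q$. Up to a
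phase,
\begin{equation}
\M_0=\kappa'g^2\,T^b_{14}T^b_{23}\,\frac{\an{12}\an{24}}{\an{23}} .
\end{equation}
The averages are $F_{12}=-(s+t\vartheta)/u$ and $F_{43}=\vartheta$. The $t$
channel cut is thus $I[F_{12}]+I[F_{43}]=(1-t/u)\,l_s$, with color operator
$\tau_t=-2{\bf T}_1\!\cdot\!{\bf T}_2$. The $u$ channel cut follows by
symmetry, with $\tau_u=-2{\bf T}_1\!\cdot\!{\bf T}_3$.
Equation~(\ref{poles}) again supplies $S_s$ and $B_s$.

Loops containing the moment give no remainder here. With one background
gluon, the reduction of Eq.~(\ref{T}) leaves only first order tadpoles,
which vanish. That gluon is now off shell, but the resulting correction to
$P^\mu G_{\mu\nu}=DP_\nu$ gives triangles of rank one. When two quantum
gluons are exchanged, $w^2+\sw^2$ gives triangles of rank one and $2w\cdot P$
gives boxes of rank two. The piece $[P^\mu,w_\mu]$ cancels the $Q$
propagator and leaves triangles of rank one.

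There remain the vertex correction on the $Q$ line and the gluon
self-energy. The first gives $(N+1/N)/2$ by Eq.~(\ref{vertex}). The second
gives $-2(N-n_f)/9$ by the bubble term of Eq.~(\ref{current}). Therefore
\begin{align}
\M_1=\Big\{&\tau_t\Big[-2S_t+\frac{u-t}{2u}W_{st}\Big]
+\tau_u\Big[-2S_u+\frac{t-u}{2t}W_{su}\Big]+\frac2NS_s\nonumber\\
&+\Big(\frac N6+\frac{11}{2N}-\frac{2n_f}3\Big)B_s
+\frac{5N}{18}+\frac1{2N}+\frac{2n_f}9\Big\}\M_0 .
\label{qq}
\end{align}
The same factor applies to $2^+3^-$. In the interference with $\M_0$, the
operators $\tau_t$ and $\tau_u$ become $2/N$ and $N-2/N$.

For $q\bar q\to Q\bar Q$, $qQ\to qQ$ and $q\bar Q\to q\bar Q$ we take
$(s,t,u)=(\hat s,\hat u,\hat t)$, $(\hat t,\hat s,\hat u)$ and
$(\hat t,\hat u,\hat s)$, respectively. A moment on $Q$ adds incoherently.
For identical flavors we subtract from $\M_0$ and $\M_1$ the same
expressions with $1\leftrightarrow2$. The other helicities then follow by
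relabeling and charge conjugation.

\section{Comparison With Known Limits}

The $s$ channel cuts were not used above, so they provide a test. For
$2^-3^-$ the tree is invariant under rotations of $(2,3)$ and of $(1,4)$, so
there can be no $B_s$. The entries $-2$ and $-4$ of Eq.~(\ref{cuts}) then
reproduce the known value of $U$ in both color structures. For $2^-3^+$ the
pair $(2,3)$ has $F_{23}=(1+xs/t)\,\Theta(-t/s-x)$, and the $s$ channel cut
of $L$ is
\begin{equation}
I[F_{23}]+\frac tu\,J\big[F_{23}|_{t\to u}\big]
=\frac tu-1+\Big(1+\frac{t^2}{u^2}\Big)\ln\frac{-t}{s}.
\end{equation}
This agrees with the terms of order $N$ multiplying $B_s$ and $W_{st}$ in
Eq.~(\ref{mp}).

The rational terms are tested at $|t|\gg|s|$. There the dispersive part of
the amplitude factorizes into a reggeized gluon and two impact
factors~\cite{dds}. Put $\mu^2=-s$ and $\eta=\ln|t/s|$. For gluon and quark
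targets, Eqs.~(\ref{mp}) and (\ref{qq}) give the factors
\begin{align}
g:\quad&N\Big(-\frac3{\epsilon^2}+\frac{2\eta-2}\epsilon+\pi^2-4\Big)
+\frac1N\Big(\frac1{\epsilon^2}+\frac4\epsilon+8\Big),\\
Q:\quad&N\Big(-\frac2{\epsilon^2}+\frac{2\eta+1/6}\epsilon+\pi^2
+\frac{11}{18}\Big)
+\frac1N\Big(\frac2{\epsilon^2}+\frac{11}{2\epsilon}+\frac{23}2\Big)
-n_f\Big(\frac2{3\epsilon}+\frac{10}9\Big),
\end{align}
while $V^{-+}_{\tr}$ becomes purely absorptive. The impact factor of the
flipped quark must cancel in the difference, which is
\begin{equation}
-N\Big(\frac1{\epsilon^2}+\frac{13}{6\epsilon}+\frac{83}{18}\Big)
-\frac1N\Big(\frac1{\epsilon^2}+\frac3{2\epsilon}+\frac72\Big)
+n_f\Big(\frac2{3\epsilon}+\frac{10}9\Big).
\end{equation}
This equals, term by term, the difference of the gluon and quark impact
factors in Eqs.~(43) and (63) of Ref.~\cite{dds}, taken in the same scheme.

In the same limit the one-loop $2^-3^-$ amplitude divided by the $2^-3^+$
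tree is $a(N-n_f)/3$ up to a phase. This is the helicity violating gluon
vertex, Eq.~(50) of that paper. The constants $3N/2$ and $3$ in
Eqs.~(\ref{mm}) and (\ref{mmtr}) are not tested by these limits, and rest on
the derivation above.

\section{Results and Conclusions}

Summed over colors and helicities, the lowest order flip terms
$\sum|\M_0|^2/g^4$ are
\begin{equation}
|\kappa'|^2\Big(160s-192\frac{tu}s\Big),\quad
32\big(|\kappa_q'|^2+|\kappa_Q'|^2\big)\frac{tu}s,\quad
64|\kappa'|^2\Big(\frac{tu}s+\frac{ts}u+\frac{2t}3\Big)
\end{equation}
for $N=3$. They refer to gluons, different flavors and identical flavors,
with a minus sign for $qg\to qg$. The second agrees with
Ref.~\cite{silverman}.

The virtual correction is $2a\,{\rm Re}\sum\M_0^*\M_1$, after subtraction of
$(\beta_0+U)\M_0/\epsilon$ from $\M_1$. For gluons, with $z=A'/A$, the color
sum is
\begin{align}
\sum\M_0^*\M_1=|\kappa'g^2A|^2(N^2-1)\Big[&\Big(N-\frac{1+z}N\Big)V(t,u)
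\nonumber\\
&+z\Big(Nz-\frac{1+z}N\Big)V(u,t)+(1+z)V_{\tr}\Big].
\end{align}
The case $2^-3^-$ has $|A|^2=|s|$ and counts twice. The case $2^-3^+$ has
$|A|^2=u^2/|s|$ and counts four times.

The real corrections are five-parton trees with one insertion. The extra
power of momentum at the moment vertex prevents new soft or collinear
singularities. The usual subtraction terms~\cite{cs} therefore combine them
with our amplitudes into the next-to-leading order flip cross section.

The couplings are converted to the $\overline{\rm MS}$ scheme by
$\alpha_s=\alpha_s^{\overline{\rm MS}}(1+aN/3)$~\cite{kst} and
$\kappa'=\kappa'_{\overline{\rm MS}}(1+aC_F)$. To derive the second relation,
note that the two schemes differ by $-2\epsilon$ adjoint scalars. The scalar
correction to the moment vertex has numerator
$\slashed{\ell}\sF\slashed{\ell}$ and no ultraviolet pole. Each scalar thus
contributes only $-aC_F/2\epsilon$, from the quark wave function.

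We can now test the assumption of a common correction factor for different
flavors. The flip and QCD trees then have the same color structure. Soft and
collinear emission multiplies both by the same factor, which cancels in the
ratio ${\cal R}=d\sigma_{\rm flip}/d\sigma_{\rm QCD}$. For $1^-2^-3^+4^+$ the
QCD counterpart of the braces in Eq.~(\ref{qq}) is~\cite{kst,dds}
\begin{align}
&\tau_t[-2S_t+W_{st}]
+\tau_u\Big[-2S_u+\frac{t^2+u^2}{2t^2}W_{su}+\frac st\ln\frac{-s}{-u}\Big]
+\frac2NS_s\nonumber\\
&+\Big(\frac{2N}3+\frac3N-\frac{2n_f}3\Big)B_s
+\frac{7N}9+\frac1N+\frac{2n_f}9 .
\label{qcd}
\end{align}
It has weight $t^2/(t^2+u^2)$ in the cross section, and the other helicity
follows from $t\leftrightarrow u$. We subtract the weighted sum from
Eq.~(\ref{qq}). With the $\overline{\rm MS}$ moment $\kappa'(\mu)$ this gives
${\cal R}={\cal R}_{\rm LO}(1+\alpha_s\delta/2\pi)$, where
\begin{align}
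\delta&=U\Big(2+\ln\frac{\mu^2}{|s|}\Big)-\frac1N\nonumber\\
&\quad-{\rm Re}\Big\{\tau_t\Big[\Big(\frac t{2u}+\frac{t^2}{t^2+u^2}\Big)W_{st}
+\frac{su}{t^2+u^2}\ln\frac{-s}{-t}\Big]+(t\leftrightarrow u)\Big\}.
\end{align}
This is the full correction to ${\cal R}$ in the limit where only soft
emission and emission collinear to the jets survive, as for narrow jets near
the maximum $E_T$.

At $90^\circ$ and $\mu^2=|s|$ we find $\delta=-1.03$, $-0.36$ and $-0.79$ for
$q\bar q\to Q\bar Q$, $qQ\to qQ$ and $q\bar Q\to q\bar Q$. For
$\alpha_s=0.1$ the shifts in ${\cal R}$ are $-1.6\%$, $-0.6\%$ and $-1.3\%$.
A common factor is thus accurate for the flip term in this limit, provided
$\kappa'$ is evaluated at the virtuality of the exchanged gluon. For gluons
and identical quarks the flip and QCD trees have different color structures,
and the argument for cancellation does not apply.

The absorptive parts also give a polarization linear in $\kappa'$. The
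mechanism is that of Ref.~\cite{kpr}, with the moment in place of the mass.
It was estimated for a chromomagnetic moment at small angles, using a gluon
mass cutoff, in Ref.~\cite{kk}. Transverse spin has also been proposed as a
probe of electroweak moments~\cite{wen,dy}.

Consider $qQ\to qQ$ with real $\kappa'$. Up to a common factor, the nonflip
trees are $m_1=\hat s$ and $m_2=-\hat u$. The tree taking $q$ from positive
to negative helicity is $m_5=\kappa'\sqrt{\hat s\hat t\hat u}$. The
polarization of the outgoing $q$ along ${\bf p}_{\rm in}\times{\bf p}_{\rm out}$
is
\begin{equation}
P_N=\frac{2\,{\rm Im}[m_5(m_1+m_2)^*]}{|m_1|^2+|m_2|^2}.
\end{equation}
Let $l=\ln(-\hat t/\hat s)$. By Eqs.~(\ref{qq}) and (\ref{qcd}), the one-loop
phases of $m_5$ relative to $m_1$ and $m_2$ are $a\pi\tau_t\,l\,\hat t/\hat u$
and $a\pi\tau_t(l\,\hat s\hat t/\hat u^2-\hat t/\hat u)$. The infrared poles
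have canceled, and the logarithm cancels in the sum, leaving
\begin{equation}
P_N=\frac{\alpha_s\tau\kappa'}2\,
\frac{\hat t\sqrt{\hat s\hat t\hat u}}{\hat s^2+\hat u^2}.
\end{equation}
Here $\tau=2/3$ for $qQ$ and $\tau=7/3$ for $q\bar Q$. At $90^\circ$ this is
$-\alpha_s\tau\kappa'\sqrt{\hat s}/10$. It is small, but unlike the jet rate
it depends on the sign of the moment.

In summary, the virtual corrections to the flip cross section are now known
analytically in every two-jet channel. A next-to-leading order limit on
$\kappa'$ still requires their integration with the real emission and the
parton distributions. It also requires a treatment of the helicity
conserving double insertions, which are large in $qg\to qg$ already at lowest
order. Such a limit would complement the missing energy bounds of
Ref.~\cite{hw}, which rely on the coupling of the moment to longitudinal $Z$
bosons.

\begin{thebibliography}{99}
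\bibitem{silverman} D. Silverman, Phys. Rev. D {\bf 54}, 5563 (1996).
\bibitem{hk} U. Haisch and G. Koole, arXiv:2106.01289.
\bibitem{top} D. Buarque Franzosi and C. Zhang, arXiv:1503.08841;
N. Kidonakis and A. Tonero, arXiv:2309.16758.
\bibitem{lp} A. J. Larkoski and M. E. Peskin, arXiv:1012.0552.
\bibitem{dy} S. Dawson and Z. Yu, arXiv:2609.38535.
\bibitem{ventura} G. Ventura, arXiv:2611.34531.
\bibitem{jms} E. E. Jenkins, A. V. Manohar and P. Stoffer, arXiv:1711.05270.
\bibitem{bddk} Z. Bern, L. Dixon, D. C. Dunbar and D. A. Kosower,
hep-ph/9409265.
\bibitem{kst} Z. Kunszt, A. Signer and Z. Tr\'ocs\'anyi, hep-ph/9305239 and
hep-ph/9401294.
\bibitem{svz} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov,
Phys. Rev. D {\bf 18}, 2583 (1978).
\bibitem{rot} B. I. Zwiebel, arXiv:1111.0083; S. Caron-Huot and M. Wilhelm,
arXiv:1607.06448.
\bibitem{bdk} Z. Bern, L. Dixon and D. A. Kosower, hep-ph/9409393.
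\bibitem{bfm} L. F. Abbott, M. T. Grisaru and R. K. Schaefer,
Nucl. Phys. B {\bf 229}, 372 (1983). For loop momentum power counting in this
gauge see Z. Bern, L. Dixon and D. A. Kosower, hep-ph/9602280.
\bibitem{dds} V. Del Duca and C. R. Schmidt, hep-ph/9711309.
\bibitem{cs} S. Catani and M. H. Seymour, hep-ph/9605323; S. Catani,
M. H. Seymour and Z. Tr\'ocs\'anyi, hep-ph/9610553.
\bibitem{kpr} G. L. Kane, J. Pumplin and W. Repko, Phys. Rev. Lett. {\bf 41},
1689 (1978).
\bibitem{kk} N. Kochelev and N. Korchagin, arXiv:1308.4857.
\bibitem{wen} X.-K. Wen, B. Yan, Z. Yu and C.-P. Yuan, arXiv:2603.18951.
\bibitem{hw} G. Hiller and D. Wendler, arXiv:2403.17063.
\end{thebibliography}
\end{document}
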